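\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The generalized Bohr compactification of Lie groups and $p$-adic reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rmk}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{{\mathbb Q}_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\interior}{int}

\begin{document}

\maketitle

\begin{abstract}
We determine Glasner's generalized Bohr compactification for all connected Lie groups, and for all reductive groups over local fields whose simple factors are isotropic. This is the compact group which governs the group extensions of minimal proximal flows. As soon as there is a nontrivial minimal proximal flow, it is the product of an explicit compactification of a normal subgroup with one fixed group, the Bohr compactification $bF_\infty$ of the free group of countably infinite rank. For both $SL(2,\R)$ and $SL(2,\Q)$ the answer is $\Z/2\Z\times bF_\infty$. In particular every compact metrizable group is the group of a minimal group extension of a proximal $SL(2,\R)$-flow.
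\end{abstract}

\section{Introduction and preliminaries}

The Bohr compactification $bG$ of a topological group $G$ classifies its minimal equicontinuous flows. For groups such as $SL(2,\R)$ and $SL(2,\Q)$ it is trivial. In Chapter VIII of \cite{Glasner}, Glasner introduced a finer invariant by considering minimal flows which are compact group extensions of proximal flows. There is a universal such flow, and its compact group $\Sigma(G)$ is the \emph{generalized Bohr compactification} of $G$. It is also the largest Hausdorff quotient of the Ellis group of the universal minimal flow, taken with its $\tau$-topology (Chapter IX of \cite{Glasner}).

If all minimal proximal $G$-flows are trivial, then $\Sigma(G)=bG$. If $G$ is a connected semisimple Lie group with finite centre, and one allows only \emph{strongly} proximal flows as the base, then the universal base is the flag variety $G/P$. The corresponding group is $bP=M\times bA$, where $P=MAN$ is a minimal parabolic subgroup. But $SL(2,\R)$ already has minimal proximal flows which are not strongly proximal \cite{Glasner83}, so this does not identify $\Sigma(G)$. To our knowledge $\Sigma(G)$ has not been identified for any connected Lie group or $p$-adic reductive group with a nontrivial minimal proximal flow. We do so here.

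The obstacle is that the universal minimal proximal flow has no concrete description. We proceed as one does for absolute Galois groups, by showing that $\Sigma(G)$ solves enough embedding problems to be determined by them.

Call an element of a locally compact group \emph{bounded} if its conjugacy class is relatively compact, and let $F_\infty$ be the discrete free group of countably infinite rank. The main results are the following.

\begin{itemize}
\item Let $G$ be a connected Lie group, and let $H$ be the smallest closed normal subgroup such that $G/H$ has no nontrivial bounded element. If $H=G$, then $\Sigma(G)\cong bG$. Otherwise
$$\Sigma(G)\cong b_GH\times bF_\infty,$$
where $b_GH$ is the largest compactification of $H$ on which $G$ acts continuously by conjugation. See Theorem \ref{lie}.

\item Let $G$ be the group of rational points of a connected reductive group over a local field of any characteristic. Suppose the group is not a torus and its simple factors are isotropic. Then $\Sigma(G)\cong bZ\times bF_\infty$, where $Z$ is the centre. See Theorem \ref{reductive}.
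\end{itemize}

Thus the real and the $p$-adic answers agree, and for simple groups only the centre is remembered. The field, the rank and the parabolic subgroups are all lost.

We next describe the earlier work on which we draw. Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} constructed faithful minimal proximal flows for countable groups with infinite conjugacy classes, and Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} obtained free ones. Section \ref{sec:witness} is an adaptation of the method of \cite{FTV} to nondiscrete groups. The notion of a witness, its random construction, and the packing by blocks of two sizes are theirs. What has to be added is that the relative positions of two patterns now form a continuum, and that patterns can only be expected to match approximately. The nested construction of Section \ref{sec:pasting} is of the familiar Toeplitz kind, as developed for countable groups in \cite{GJS}. The recognition of $bF_\infty$ in Section \ref{sec:free} is modelled on the characterizations of free profinite groups by Iwasawa and Chatzidakis (Chapters 24 and 25 of \cite{FJ}). A definable version of $\Sigma(G)$ was studied by Krupi\'nski and Pillay \cite{KP}, who also gave discrete groups with $bG$ trivial and $\Sigma(G)$ nontrivial. In the semialgebraic category over $\Q$ minimal proximal flows are strongly proximal \cite{Zhang}, so the flows built below have no counterpart there.

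Our locally compact groups are second countable, except for compact groups, which may have any weight. Homomorphisms are continuous, $\cc$ is the cardinality of the continuum, and $\R$ and $\mathbb C$ count as local fields.

The remainder of this section fixes terminology. Section 2 contains three independent ingredients. In Section 3 they are combined to treat groups without bounded elements, and in Section 4 we deduce the main results.

\subsection{Topological dynamics}

A $G$-flow is a jointly continuous action of $G$ on a nonempty compact Hausdorff space. Two points are \emph{proximal} if the orbit closure of the pair meets the diagonal. A flow is \emph{proximal} if all pairs are proximal, and \emph{distal} if no pair of distinct points is. We use the following facts from \cite{Auslander} and \cite{Glasner}.

Products and factors of proximal flows are proximal, and there is a universal minimal proximal flow $\Pi(G)$. Two $G$-maps from a minimal flow to a proximal flow coincide. In particular the centre of $G$ acts trivially on every minimal proximal flow. Orbit closures in a distal flow are minimal. The product of a minimal distal flow and a minimal proximal flow is minimal.

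A \emph{compactification flow} is a pair $(X,K)$, where $X$ is a minimal $G$-flow, $K$ is a compact group acting continuously and freely on $X$ on the right and commuting with $G$, and $X/K$ is proximal.

\begin{Lemma}\label{basic}
(i) Let $(X,K)$ and $(X',K')$ be compactification flows. Any two $G$-maps $X\to X'$ differ by right multiplication by an element of $K'$. For each $G$-map $f:X\to X'$ there is a unique homomorphism $f_*:K\to K'$ with $f(xk)=f(x)f_*(k)$, and it is surjective.

(ii) Let $J$ be a $G$-flow with a commuting free action of a compact group $K$, such that $J/K$ is minimal and proximal. Let $z\in J$, let $J_0$ be the closure of $Gz$, and let $K_0=\{k:zk\in J_0\}$. Then $(J_0,K_0)$ is a compactification flow.
\end{Lemma}

\begin{proof}
(i) Two $G$-maps $f,f'$ induce the same map to $X'/K'$. So $f'(x)=f(x)k'$ for some $x$ and $k'$, and then for all $x$ by minimality. Applying this to $f$ and $x\mapsto f(xk)$ defines $f_*$. The flow $X'/f_*(K)$ is a factor of $X/K$, hence proximal. For $x'\in X'$ and $k'\in K'$, proximality of the images of $x'$ and $x'k'$ gives a point $y$ with $yk'\in yf_*(K)$. So $k'\in f_*(K)$.

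(ii) A minimal subset of $J$ maps onto $J/K$, so its translates under $K$ cover $J$. Hence $J_0$ is minimal, and $J_0k$ meets $J_0$ only if it equals $J_0$. So $K_0$ is the stabilizer of $J_0$, and $J_0/K_0=J/K$.
\end{proof}

\begin{Fact}[\cite{Glasner}, Chapter VIII]
There is a compactification flow $(X_G,\Sigma(G))$, unique up to isomorphism, which has a $G$-map onto every compactification flow. We have $X_G/\Sigma(G)=\Pi(G)$.
\end{Fact}

Note that $\Sigma(G)$ has weight at most $\cc$. Indeed it is homeomorphic to a subspace of $X_G$, and $C(X_G)$ embeds in the space of continuous functions on the separable space $G$.

\subsection{Locally compact groups}

For a compactly generated group $\Gamma$ we fix a left Haar measure $\mu$ and a compact symmetric generating neighbourhood $B$ of $1$. We write $B_r=B^r$, $|g|$ for word length, and $d(g,h)=|g^{-1}h|$. A set is \emph{$r$-separated} if distinct points of it have distance greater than $r$. We always have $\mu(B_r)\le C^r$ for some $C$ and all $r\geq 1$. The growth is \emph{exponential} if $\mu(B_r)\ge a^r$ for some $a>1$ and all large $r$. We call $\Gamma$ \emph{linear} if it has an injective homomorphism into $GL(n,k)$ for some local field $k$.

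\begin{Def}
$\Gamma$ is \emph{admissible} if it is compactly generated, linear, of exponential growth, and has no nontrivial bounded element.
\end{Def}

A compactification of a group is a homomorphism with dense image into a compact group. Let $H$ be a closed normal subgroup of $G$. Consider the compactifications $H\to D$ such that the conjugation action of $G$ on $H$ extends to a jointly continuous action on $D$. Taking the closure of the diagonal image in their product gives a largest one, which we call $b_GH$. It is $bH$ if $H$ is central, and it is $H$ if $H$ is compact.

\begin{Fact}\label{facts}
(i) (Iwasawa \cite{Iwasawa}.) If a connected group acts continuously by automorphisms on a compact group, then it acts by inner automorphisms.

(ii) (Guivarc'h \cite{Guivarch}, Jenkins \cite{Jenkins}.) A connected Lie group has exponential growth unless all eigenvalues of all $\Ad(g)$ have modulus $1$.
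\end{Fact}

\begin{Rmk}\label{span}
Suppose a group acts linearly on a finite-dimensional space over a local field, and $C$ is a bounded invariant set. Choosing a basis of the span of $C$ inside $C$, we see that the group acts on this span by uniformly bounded operators. In particular the action on the closure of $C$ is distal.
\end{Rmk}

\section{Building blocks}

We need a way to recognize $bF_\infty$, a supply of separated sets whose translates cannot avoid each other, and a construction which turns such sets into compactification flows.

\subsection{The Bohr compactification of the free group}\label{sec:free}

\begin{Def}
A compact group $\Sigma$ has the \emph{lifting property} if the following holds. Let $\varphi:\Sigma\to K$ and $\alpha:\tilde K\to K$ be surjective homomorphisms of compact groups, with $K$ metrizable and $\ker\alpha$ separable. Then there is a surjective homomorphism $\psi:\Sigma\to\tilde K$ with $\alpha\psi=\varphi$.
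\end{Def}

It is important that $\tilde K$ need not be metrizable.

\begin{Lemma}\label{freelift}
$bF_\infty$ has weight at most $\cc$ and has the lifting property.
\end{Lemma}

\begin{proof}
The bound holds because $F_\infty$ has only $\cc$ finite-dimensional unitary representations. Let $e_1,e_2,\dots$ be a basis of $F_\infty$, let $\varphi,\alpha$ be given, and let $\Lambda$ be a countable dense subset of $L=\ker\alpha$. Choose an infinite set $I$ of indices along which $\varphi(e_i)$ converges, say to $\alpha(a)$. Partition $I$ into infinite sets $I_\lambda$, for $\lambda\in\Lambda$.

Choose lifts $a_i\in\tilde K$ of all the $\varphi(e_i)$. If $b_\lambda$ is a cluster point of $(a_i)_{i\in I_\lambda}$, then $b_\lambda^{-1}a\lambda\in L$. Multiplying the $a_i$ with $i\in I_\lambda$ on the right by this element, we may assume that $a\lambda$ is a cluster point. Define $\psi$ by $\psi(e_i)=a_i$. Its image is a closed subgroup containing $a\Lambda$, hence $L$, and it maps onto $K$. So $\psi$ is onto.
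\end{proof}

\begin{Lemma}\label{step}
Suppose $\Sigma$ has the lifting property. Let $\varphi:\Sigma\to Q$ and $\alpha:\tilde Q\to Q$ be surjective homomorphisms of compact groups, where $Q$ has weight less than $\cc$. Suppose some homomorphism $\theta:\tilde Q\to U(n)$ is injective on $\ker\alpha$. Then there is a surjective $\psi:\Sigma\to\tilde Q$ with $\alpha\psi=\varphi$.
\end{Lemma}

\begin{proof}
Put $A=\theta(\tilde Q)$, $L=\theta(\ker\alpha)$ and $K=A/L$. Then $\theta$ induces a surjection $Q\to K$, and $(\alpha,\theta)$ identifies $\tilde Q$ with the fibre product $Q\times_KA$.

Let $\tilde K\subseteq A^{\cc}$ consist of the tuples whose entries all have the same image in $K$. The kernel of $\tilde K\to K$ is $L^{\cc}$, which is separable, being a product of $\cc$ separable spaces. So $\Sigma\to Q\to K$ lifts to a surjection $\Psi=(\psi_i)_{i<\cc}:\Sigma\to\tilde K$.

Let $N=\ker\varphi$. The group $L^{\cc}/\Psi(N)$ is a quotient of a closed subgroup of $Q$. So its points are separated by fewer than $\cc$ finite-dimensional unitary representations. As unitary groups have no small subgroups, each such representation of $L^{\cc}$ kills all but finitely many factors. Hence $\Psi(N)$ contains one of the factors, and $\psi_i(N)=L$ for the corresponding $i$. The image of $\psi=(\varphi,\psi_i):\Sigma\to Q\times_KA$ then contains $\{1\}\times L$ and projects onto $Q$. So $\psi$ is onto.
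\end{proof}

\begin{Prop}\label{recognize}
A compact group of weight at most $\cc$ with the lifting property is isomorphic to $bF_\infty$.
\end{Prop}

\begin{proof}
By Lemma \ref{freelift} it is enough to show that two such groups $\Sigma,\Sigma'$ are isomorphic. Choose a list $(\theta_\xi)_{\xi<\cc}$ of finite-dimensional unitary representations, each of one of the two groups, which separates the points of both. We build an inverse system of compact groups $Q_\xi$, of weight at most $|\xi|+\aleph_0$, with compatible surjections $\varphi_\xi:\Sigma\to Q_\xi$ and $\varphi'_\xi:\Sigma'\to Q_\xi$.

Let $Q_0$ be trivial, and take inverse limits at limit ordinals. If $\theta_\xi$ is a representation of $\Sigma$, let $\varphi_{\xi+1}=(\varphi_\xi,\theta_\xi)$, let $Q_{\xi+1}$ be its image, and obtain $\varphi'_{\xi+1}$ from Lemma \ref{step}. Otherwise exchange the roles of $\Sigma$ and $\Sigma'$. The resulting maps from $\Sigma$ and $\Sigma'$ to $\varprojlim Q_\xi$ are both bijective.
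\end{proof}

\subsection{Witness sets}\label{sec:witness}

\begin{Def}
Let $\Gamma$ be compactly generated and let $V$ be a neighbourhood of $1$. A set $W\subseteq\Gamma$ is a \emph{$V$-witness} of \emph{range} $\ell$ if for all $g,h\in\Gamma$ there are $a\in gW\cap B_\ell$ and $a'\in hW\cap B_\ell$ with $a^{-1}a'\in V$.
\end{Def}

By left invariance, such a pair $a,a'$ is then found in every ball of radius $\ell$. Left translates of a $V$-witness are $V$-witnesses, so we can always arrange that $1\in W$.

For the rest of this subsection $\Gamma$ is admissible.

\begin{Lemma}\label{distortion}
Let $U$ be a compact neighbourhood of $1$, and put $Q_R=\bigcap_{y\in B_R}yUy^{-1}$. There is $C$ such that $\mu(Q_R)\ge C^{-R}$ for all $R\ge1$.
\end{Lemma}

\begin{proof}
View $\Gamma$ inside $GL(n,k)$ and fix a submultiplicative matrix norm. Let $c\ge2$ bound $\|b\|$ for $b\in B$. On the compact set $B_3$ the topology of $\Gamma$ agrees with the norm topology. So there is $\delta>0$ such that every $g\in B_3$ with $\|g-1\|\le\delta$ lies in $U\cap B$.

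Put $N(\epsilon)=\{g\in B:\|g-1\|\le\epsilon\}$. If $c^2\epsilon\le\delta$, then $b^{-1}N(\epsilon)b\subseteq N(c^2\epsilon)$ for all $b\in B$. Hence $N(\delta c^{-2R})\subseteq Q_R$.

For some $C_1$ independent of $R$, the bounded set $B$ is a union of at most $C_1^R$ pieces of norm diameter at most $\delta c^{-2R-1}$. If $g,g'$ lie in the same piece, then $g^{-1}g'\in N(\delta c^{-2R})$. So $C_1^R$ left translates of $Q_R$ cover $B$.
\end{proof}

\begin{Lemma}\label{local}
For every $r\ge1$ and every neighbourhood $V$ of $1$, there are $R\ge r$ and an $r$-separated set $p\subseteq\Gamma$ with the following property. For all $g,h\in B_{20R}$ there are $a\in g^{-1}p\cap B_R$ and $a'\in h^{-1}p\cap B_R$ with $a^{-1}a'\in V$.
\end{Lemma}

\begin{proof}
Choose a compact symmetric neighbourhood $U\subseteq B$ of $1$ with $U^7\subseteq V$, and put $s=2r+2$. Every element of the compact set $B_s\setminus\interior U$ has a conjugate outside $B_s$, and this is an open condition. So there is a finite set $F\ni1$ such that
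$$\text{if } |f^{-1}zf|\le s \text{ for all } f\in F, \text{ then } z\in U.$$
Let $m$ be the largest length of an element of $F$.

Say that $y$ is \emph{good for $z$} if $y^{-1}zy\in U$ or $|y^{-1}zy|>s$. By the choice of $F$, every set $yF$ contains a point which is good for $z$. For large $R$, take a maximal $(2s+2m)$-separated subset of $B_{R-m-4}$. Its size $M$ is at least $\mu(B_{R-m-4})/\mu(B_{2s+2m})$, which is exponential in $R$. Moving each of its points to a good one, we obtain for every $z$ a $2s$-separated set $Y_z\subseteq B_{R-4}$ of $M$ points good for $z$.

Let $Q=Q_R$ be as in Lemma \ref{distortion}. Let $\mathcal N\subseteq B_{20R}$ be maximal such that the sets $nQ$, $n\in\mathcal N$, are disjoint. Then $B_{20R}\subseteq\mathcal NQ^2$, and
$$|\mathcal N|\le\mu(B_{20R+1})/\mu(Q)\le C^R$$
with $C$ independent of $R$.

Let $\omega$ be a Poisson point process on $\Gamma$ with intensity $\mu$, with points counted with multiplicity. Let $p$ consist of the points of $\omega$ which have no other point of $\omega$ within distance $r$. Let $A(x)$ be the event that $\omega$ has exactly one point in $xB_{r+1}$ and this point lies in $xU$. Its probability $\eta=\mu(U)e^{-\mu(B_{r+1})}$ is positive and does not depend on $x$ or $R$. If $A(x)$ holds, then $p$ meets $xU$.

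Fix $n,n'\in\mathcal N$ and put $z=n^{-1}n'$. For $y\in Y_z$ define an event $T_y$ as follows. If $d(ny,n'y)=|y^{-1}zy|>s$, let $T_y=A(ny)\cap A(n'y)$; these two events are independent. If $y^{-1}zy\in U$, let $T_y=A(ny)$. In both cases $T_y$ has probability at least $\eta^2$, and it implies
\begin{equation}\label{hit}
p\cap nyU\neq\emptyset\quad\text{and}\quad p\cap n'yU^2\neq\emptyset.
\end{equation}
The event $T_y$ depends only on the region $nyB_{r+1}\cup n'yB_{r+1}$. The regions of distinct $y,y'\in Y_z$ meet only if $d(ny,n'y')\le s$ or $d(n'y,ny')\le s$. For given $y$, each of these holds for at most one $y'$. So at least $M/3$ of the regions are pairwise disjoint, and the probability that no $T_y$ occurs is at most $(1-\eta^2)^{M/3}$.

For large $R$ we have $C^{2R}(1-\eta^2)^{M/3}<1$. So we can fix $p$ such that for all $n,n'\in\mathcal N$ some $y\in B_{R-4}$ satisfies (\ref{hit}). Now let $g\in nQ^2$ and $h\in n'Q^2$. Since $y^{-1}Qy\subseteq U$, the set $g^{-1}p$ meets $yU^3$ and the set $h^{-1}p$ meets $yU^4$. This gives $a$ and $a'$.
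\end{proof}

\begin{Prop}\label{witness}
For every $r\ge1$ and every neighbourhood $V$ of $1$ there is an $r$-separated $V$-witness in $\Gamma$.
\end{Prop}

\begin{proof}
Take $p$ and $R$ from Lemma \ref{local}. Let $\mathcal A$ be a maximal $60R$-separated subset of $\Gamma$ and $\mathcal B$ a maximal $3R$-separated subset. Let $\mathcal B'$ be the set of points of $\mathcal B$ at distance more than $22R$ from $\mathcal A$. Put
$$W=\bigcup_{u\in\mathcal A}u(p\cap B_{20R})\ \cup\ \bigcup_{v\in\mathcal B'}v(p\cap B_R).$$
Different pieces are at distance more than $R$, so $W$ is $r$-separated.

Say that $x$ is \emph{covered} by a set $W'$ if $x^{-1}W'\supseteq g^{-1}p\cap B_R$ for some $g\in B_{20R}$. The set $W$ covers all points of $\mathcal B'$ and all points within $19R$ of $\mathcal A$. Every point of $\mathcal B\setminus\mathcal B'$ is within $3R$ of a point of the second kind. So every point of $\Gamma$ is within $6R$ of a point covered by $W$.

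Given $g,h\in\Gamma$, choose $u\in g\mathcal A$ with $|u|\le60R$, and choose $x$ covered by $hW$ with $d(u,x)\le6R$. Then $x$ is also covered by $gW$. By Lemma \ref{local} there are $a\in gW\cap xB_R$ and $a'\in hW\cap xB_R$ with $a^{-1}a'\in V$. So $W$ is a $V$-witness of range $67R$.
\end{proof}

\subsection{Pasting}\label{sec:pasting}

The next construction will be used three times, so we give it in a form which covers all three uses.

Let $G$ be locally compact and $H$ a closed normal subgroup such that $\Gamma=G/H$ is compactly generated. Lengths and distances of elements of $G$ are those of their images in $\Gamma$. Let $K$ be a compact group and $\rho:H\to K$ a homomorphism. Let $X$ be a compact metric space with commuting continuous actions of $G$ on the left and $K$ on the right. Let $x_0\in X$ satisfy $hx_0=x_0\rho(h)$ for all $h\in H$.

Let $E$ be the quotient of $G\times K$ by the relation $(gh,k)\sim(g,\rho(h)k)$, for $h\in H$. It is locally compact Hausdorff. The group $G$ acts on it on the left, $K$ acts freely on the right, and the projection $\pi:E\to E/K=\Gamma$ is proper. The class $e$ of $(1,1)$ satisfies $he=e\rho(h)$. When $H$ is trivial, $E$ is just $\Gamma\times K$.

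Let $\Cl(E)$ be the space of closed subsets of $E$ with the Chabauty topology. The subbasic open conditions are ``meets a given open set'' and ``misses a given compact set''. This space is compact Hausdorff, and $G$ and $K$ act on it continuously.

\begin{Def}
Let $r\ge1$, let $V$ be a neighbourhood of $1$ in $\Gamma$, and let $O$ be a neighbourhood of $x_0$. A \emph{marking of type $(r,V,O)$} is a set $P\subseteq G\times K$ containing $(1,1)$ such that:
\begin{itemize}
\item[(M1)] the map $(w,\kappa)\mapsto wH$ is injective on $P$, and its image is an $r$-separated $V$-witness;
\item[(M2)] $w^{-1}x_0\in O\kappa$ for all $(w,\kappa)\in P$;
\item[(M3)] $\rho(w^{-1}hw)=\kappa\rho(h)\kappa^{-1}$ for all $(w,\kappa)\in P$ and $h\in H$.
\end{itemize}
The second coordinates $\kappa$ are the \emph{labels} of $P$.
\end{Def}

\begin{Prop}\label{pasting}
Let $r_0\ge1$ and let $\Lambda\subseteq K$ be countable and nonempty. Suppose that for each $\lambda\in\Lambda$ there are markings of every type having $\lambda$ as a label. Then there is $S\in\Cl(E)$ with the following properties, where $z_0=(x_0,S)$ and $J_0$ is the closure of $Gz_0$ in $X\times\Cl(E)$.

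(i) $e\in S$, and $\pi(S)$ is $r_0$-separated.

(ii) $hz_0=z_0\rho(h)$ for all $h\in H$.

(iii) $(J_0,K_0)$ is a compactification flow, where $K_0=\{k:z_0k\in J_0\}$, and $\Lambda\subseteq K_0$.
\end{Prop}

\begin{proof}
Fix a decreasing basis $(V_n)_{n\ge0}$ of compact neighbourhoods of $1$ in $\Gamma$. Fix a sequence $(\lambda_n)_{n\ge0}$ in $\Lambda$ in which every element occurs infinitely often. We will define radii $r_n$, open neighbourhoods $O_n$ of $x_0$, markings $P_n$, and finite sets $\mathcal C_n$ of tiles. A \emph{tile} of \emph{level} $m$ is a triple $(w,\kappa,m)$ with $w\in G$ and $\kappa\in K$. Its \emph{centre} is $wH$, and its \emph{support} is the ball of radius $r_m$ about the centre.

Start with $O_0=X$ and $\mathcal C_0=\emptyset$. Given $r_n$ and $O_n$, choose a marking $P_n$ of type $(4r_n,V_n,O_n)$ containing a pair $(w_n,\lambda_n)$. Let $W_n\subseteq\Gamma$ be the witness given by (M1), of range $\ell_n$. Put
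$$r_{n+1}=|w_n|+60(r_n+\ell_n).$$
To define $\mathcal C_{n+1}$, go through $m=n,n-1,\dots,0$ in this order. At stage $m$ include every tile $(w,\kappa,m)$ with $(w,\kappa)\in P_m$ such that
\begin{itemize}
\item[(a)] $|w|\le r_{n+1}-3r_m$, and
\item[(b)] $d(w,w')>r_{m'}+3r_m$ for all $(w',\kappa',m')\in\mathcal C_{n+1}$ with $m'>m$.
\end{itemize}
The set $\mathcal C_{n+1}$ is finite, and it contains $(1,1,n)$ and $(w_n,\lambda_n,n)$. Since $W_m$ is $4r_m$-separated, the inequality in (b) also holds for distinct tiles of the same level. By (M2) we can choose an open neighbourhood $O_{n+1}\subseteq O_n$ of $x_0$, of diameter at most $1/(n+1)$, with
\begin{equation}\label{nbhd}
w^{-1}O_{n+1}\subseteq O_m\kappa\quad\text{for all }(w,\kappa,m)\in\mathcal C_{n+1}.
\end{equation}

The \emph{children} of a tile $(w,\kappa,n)$ are the tiles $(ww',\kappa'\kappa,m)$ with $(w',\kappa',m)\in\mathcal C_n$. As $(1,1,n)$ is a child of $(1,1,n+1)$, these central tiles and their descendants form a tree $\mathcal T$. Put
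$$S=\{we\kappa:(w,\kappa,0)\in\mathcal T\}.$$

\medskip\noindent
\emph{Claim 1.} Let $t=(w,\kappa,m)$ and $t'=(w',\kappa',m')$ be distinct nodes of $\mathcal T$ with $m\le m'$. If $t$ is a descendant of $t'$, then $d(w,w')\le r_{m'}-3r_m$. Otherwise $d(w,w')>r_{m'}+3r_m$.

\noindent
\emph{Proof of claim.} The first assertion follows from (a) by induction. In the second case there are distinct siblings, of levels $k\ge m$ and $k'\ge m'$, which are equal to or ancestors of $t$ and $t'$ respectively. By (b) their centres are at distance more than $r_k+r_{k'}+2r_m$. By the first assertion these centres are within $r_k-r_m$ of $w$ and within $r_{k'}-r_{m'}$ of $w'$ respectively. The triangle inequality proves the claim.

\medskip
So $\pi$ is injective on $S$ with $4r_0$-separated image. Hence $S$ is closed and (i) holds. The equation in (M3) is preserved on passing from $(w,\kappa)$ and $(w',\kappa')$ to $(ww',\kappa'\kappa)$, so it holds for every tile of $\mathcal T$. It gives
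$$h\,we\kappa=we\rho(w^{-1}hw)\kappa=we\kappa\rho(h),$$
which proves (ii).

Let $N_n$ be the set of $(x,T)\in X\times\Cl(E)$ such that $x\in\overline{O_n}$ and $T$ agrees with $S$ on the open set $\pi^{-1}(\interior B_{r_n})$. Since $S$ has only finitely many points there, $N_n$ is closed. The sets $N_n$ decrease to $\{z_0\}$.

\medskip\noindent
\emph{Claim 2.} If $(w,\kappa,n)\in\mathcal T$, then $w^{-1}z_0\in N_n\kappa$.

\noindent
\emph{Proof of claim.} By Claim 1, the points of $S$ lying over the support of this tile are exactly those which come from the tile itself or its descendants. So $w^{-1}S\kappa^{-1}$ and $S$ agree over $B_{r_n}$. The condition $w^{-1}x_0\in O_n\kappa$ holds for the central tiles, and it passes from a tile to its children by (\ref{nbhd}). This proves the claim.

\medskip\noindent
\emph{Claim 3.} For each $m$, the set $W_m^*$ of centres of tiles of level $m$ in $\mathcal T$ is a $V_m$-witness.

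\noindent
\emph{Proof of claim.} We first prove the following for every integer $j$ with $3r_m\le j\le r_{m+1}/4$.
\begin{itemize}
\item[$(*)$] For each $x\in\Gamma$ there is $x'$ with $d(x,x')\le3j$ such that $W_m^*$ contains the intersection of $x'B_{j-3r_m}$ with some left translate of $W_m$.
\end{itemize}

For a tile $t=(w,\kappa,k)\in\mathcal T$ with $k>m$, put $\delta_t(y)=|d(y,w)-r_k|$. By Claim 1, two distinct such tiles satisfy $\delta_t(y)+\delta_{t'}(y)\ge2r_{m+1}$ for every $y$. If $\delta_t(x)>j$ for all $t$, let $x'=x$. If $\delta_t(x)\le j$ for some $t$, obtain $x'$ by moving $2j+1$ steps from $x$ along a geodesic towards the centre of $t$. Then $j<\delta_t(x')\le3j+1$. In either case $\delta_{t'}(x')>j$ for all tiles $t'$ of level greater than $m$.

Among the tiles of level greater than $m$ whose support contains $x'$, let $(w,\kappa,k)$ have least level. Then $d(x',w)<r_k-j$. Also $d(x',w')>r_{k'}+j$ for each child $(w',\kappa',k')$ of this tile with $k'>m$. So if $v\in wW_m$ and $d(v,x')\le j-3r_m$, then $w^{-1}v$ passes the tests (a) and (b) in the definition of $\mathcal C_k$. Hence $v\in W_m^*$, which proves $(*)$.

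Statement $(*)$ also holds for all left translates of $W_m^*$. Put $j_1=\ell_m+3r_m$ and $j_2=4j_1+3r_m$; both are at most $r_{m+1}/4$. Given $g,h\in\Gamma$, apply $(*)$ to $gW_m^*$ with $j=j_2$ and $x=1$, obtaining a point $x_2$. Then apply it to $hW_m^*$ with $j=j_1$ and $x=x_2$, obtaining $x_1$. The ball $x_1B_{\ell_m}$ lies in $x_2B_{4j_1}$. So on $x_1B_{\ell_m}$ each of $gW_m^*$ and $hW_m^*$ contains a translate of $W_m$. As $W_m$ has range $\ell_m$, it follows that $W_m^*$ is a $V_m$-witness of range $3j_2+4j_1$. This proves the claim.

\medskip
Let $J=J_0K$, the closure of $Gz_0K$. We check that $K$ acts freely on $J$. Let $(x,T)\in J$. Since $\pi(S)=W_0^*$ is a witness, all translates of $S$ meet one compact subset of $E$. Hence $T\ne\emptyset$. Moreover no two distinct points $u,u'\in T$ have $\pi(u)^{-1}\pi(u')\in\interior B$, because this is a closed invariant condition satisfied by $S$. So $\pi$ is injective on $T$, and $Tk=T$ implies $k=1$.

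By (ii), $H$ acts trivially on the dense orbit of the image $\bar z_0$ of $z_0$ in $J/K$. So $J/K$ is a $\Gamma$-flow. Let $F_m$ be the image of $N_m\cap J$ in $J/K$. The compact sets $V_mF_m$ decrease to $\{\bar z_0\}$.

Fix $m$, and let $\ell$ be a range of $W_m^*$. Given $g,h\in\Gamma$, take $a\in gW_m^*\cap B_\ell$ and $a'\in hW_m^*$ with $a^{-1}a'\in V_m$. By Claim 2,
$$a^{-1}g\bar z_0\in F_m\quad\text{and}\quad a^{-1}h\bar z_0=(a^{-1}a')\,a'^{-1}h\bar z_0\in V_mF_m.$$
The set of pairs in $(J/K)^2$ which some element of $B_\ell$ moves into $(V_mF_m)^2$ is closed. We have just seen that it is dense, so it contains every pair. As $m$ is arbitrary, $(\bar z_0,\bar z_0)$ lies in the orbit closure of every pair. Thus $J/K$ is minimal and proximal, and Lemma \ref{basic}(ii) applies.

Finally $(w_n,\lambda_n,n)\in\mathcal T$, so $w_n^{-1}z_0\in N_n\lambda_n$ by Claim 2. Letting $n$ run through the indices with $\lambda_n=\lambda$, we get $z_0\lambda\in J_0$. This proves (iii).
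\end{proof}

\section{Groups without bounded elements}

Throughout this section $\Gamma$ is admissible. We first use the witnesses of Section \ref{sec:witness} to build a proximal flow with a free orbit. That flow then supplies new witnesses, adapted to any given compactification flow.

\subsection{A proximal flow with a free orbit}

\begin{Theorem}\label{freeflow}
There is a metrizable minimal proximal $\Gamma$-flow $Y$ with a point whose stabilizer is trivial.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{pasting} with $G=\Gamma$, with $H$ and $K$ trivial, with $X$ a point, and with $r_0=r$. Markings exist by Proposition \ref{witness}. We obtain a metrizable minimal proximal flow $Y_r\subseteq\Cl(\Gamma)$ containing an $r$-separated set $S_r$ with $1\in S_r$. The stabilizer of $S_r$ is contained in $S_r$, so it meets $B_r$ only in $1$.

Let $Y$ be a minimal subflow of $\prod_rY_r$. It is metrizable and proximal, and it maps onto each $Y_r$. For a compact set $C\subseteq\Gamma\setminus\{1\}$, let $Y_C$ be the open set of points whose stabilizer misses $C$. By the Baire category theorem it is enough to show that each $Y_C$ is dense.

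Let $O\subseteq Y$ be open and nonempty. By minimality there is a finite $F\subseteq\Gamma$ such that $Fy$ meets $O$ for every $y\in Y$. Choose $r$ with $f^{-1}Cf\subseteq B_r$ for all $f\in F$, and choose $y\in Y$ over $S_r$. Then $Fy\subseteq Y_C$, so $Y_C$ meets $O$.
\end{proof}

\subsection{The generalized Bohr compactification}

\begin{Theorem}\label{lifting}
$\Sigma(\Gamma)$ has the lifting property.
\end{Theorem}

\begin{proof}
Let $\varphi:\Sigma(\Gamma)\to K$ and $\alpha:\tilde K\to K$ be surjective, with $K$ metrizable. Let $\Lambda$ be a countable dense subset of $L=\ker\alpha$.

We first pass to a metrizable flow. The flow $X'=X_\Gamma/\ker\varphi$ carries a free action of $K$, and $X'/K=\Pi(\Gamma)$ maps onto the flow $Y$ of Theorem \ref{freeflow}. Choose countably many continuous functions on $X'$ which separate the points of one $K$-orbit, and countably many which generate the copy of $C(Y)$ in $C(X')$. Their translates under $\Gamma\times K$ generate a separable closed subalgebra of $C(X')$. Let $X$ be the corresponding metrizable factor.

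The group $K$ acts faithfully on the minimal flow $X$ by automorphisms, hence freely. So $(X,K)$ is a compactification flow, and the natural map $f:X_\Gamma\to X$ has $f_*=\varphi$. Since $X/K$ maps onto $Y$, there is $x_0\in X$ whose image $y_0\in X/K$ has trivial stabilizer. Let $\tilde K$ act on $X$ through $\alpha$. We will apply Proposition \ref{pasting} with $G=\Gamma$, $H$ trivial, and the compact group $\tilde K$.

\medskip\noindent
\emph{Claim.} For all $r,V,O$ and $\lambda\in\Lambda$ there is a marking of type $(r,V,O)$ with $\lambda$ as a label.

\noindent
\emph{Proof of claim.} Let $V'\subseteq B$ be an open symmetric neighbourhood of $1$ with $V'^2\subseteq V$. No element of the compact set $B_r\setminus V'$ fixes $y_0$. So there is an open neighbourhood $\Omega$ of $y_0$, contained in the image of $O$, such that
$$\gamma\in B_r\text{ and }\gamma\Omega\cap\Omega\ne\emptyset\quad\text{imply}\quad\gamma\in V'.$$
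Put $A=\{w\in\Gamma:w^{-1}y_0\in\Omega\}$. As $X$ is minimal and $\Gamma$ is not compact, the return times of $x_0$ to any of its neighbourhoods are unbounded. So there is $w_*\in A$ with $|w_*|>r$ and $w_*^{-1}x_0\in O$.

Let $W$ be a maximal $r$-separated subset of $A$ containing $1$ and $w_*$. If $a\in A$, take $w\in W$ with $d(w,a)\le r$. Then $w^{-1}a$ sends $a^{-1}y_0\in\Omega$ to $w^{-1}y_0\in\Omega$, so $w^{-1}a\in V'$. Thus $A\subseteq WV'$.

The flow $X/K$ is minimal and proximal, so every pair of its points can be moved into $\Omega\times\Omega$. By compactness, elements of one ball $B_\ell$ suffice for this. Applied to the pair $(gy_0,hy_0)$, this shows that $gA\cap hA$ meets $B_\ell$. Since $A\subseteq WV'$, the set $W$ is a $V$-witness of range $\ell+1$.

Give $1$ the label $1$ and $w_*$ the label $\lambda$; note that $\lambda$ acts trivially on $X$. For any other $w\in W$, the point $w^{-1}y_0$ lies in the image of $O$. So we can choose a label $\kappa\in\tilde K$ with $w^{-1}x_0\in O\kappa$. Condition (M3) is vacuous, and the claim is proved.

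\medskip
Proposition \ref{pasting} now gives a compactification flow $(J_0,K_0)$ inside $X\times\Cl(\Gamma\times\tilde K)$, where $K_0$ is a closed subgroup of $\tilde K$ containing $\Lambda$, hence $L$. The first projection $q:J_0\to X$ has $q_*=\alpha|_{K_0}$, and $q_*$ is onto by Lemma \ref{basic}(i). Therefore $K_0=\tilde K$.

Take a $\Gamma$-map $\tilde f:X_\Gamma\to J_0$. By Lemma \ref{basic}(i), $q\tilde f$ and $f$ differ by an element of $K$. Multiplying $\tilde f$ on the right by a lift of this element, we may assume $q\tilde f=f$. Then $\psi=\tilde f_*$ is onto and $\alpha\psi=\varphi$.
\end{proof}

\begin{Cor}\label{admissible}
$\Sigma(\Gamma)\cong bF_\infty$. A compact group is the group of some compactification flow of $\Gamma$ if and only if it is separable.
\end{Cor}

\begin{proof}
The first statement follows from Theorem \ref{lifting} and Proposition \ref{recognize}. The groups of compactification flows are the quotients of $\Sigma(\Gamma)$, and the quotients of $bF_\infty$ are the compact groups with a countable dense subgroup.
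\end{proof}

\section{Connected Lie groups and reductive groups}

It remains to find an admissible quotient of the given group, and to account for the kernel.

\begin{Lemma}\label{lieadm}
For a nontrivial connected Lie group $\Gamma$ the following are equivalent.

(i) $\Gamma$ acts faithfully on some minimal proximal flow.

(ii) $\Gamma$ has no nontrivial bounded element.

(iii) $\Gamma$ is admissible.
\end{Lemma}

\begin{proof}
Each of (i) and (ii) implies that the centre is trivial, so that $\Ad$ is injective and $\Gamma$ is linear.

(i) implies (ii). Let $Y$ be the given flow, let $c$ be bounded, and let $C$ be the closure of its conjugacy class. By Remark \ref{span}, $C$ is a distal flow under conjugation. So $C$ is minimal, and hence so is $C\times Y$.

Take $y\in Y$ and a net $(g_i)$ such that $g_iy$ and $g_icy$ converge to the same point $y'$, and $g_icg_i^{-1}$ converges to some $c'\in C$. Then $c'y'=y'$. So the closed invariant set $\{(c'',y''):c''y''=y''\}$ is nonempty, and must be all of $C\times Y$. Thus $c$ acts trivially, and $c=1$.

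(ii) implies (iii). Only the growth needs checking. Suppose it is not exponential, and let $\mathfrak a$ be a minimal nonzero ideal of the Lie algebra. Then $\Ad(\Gamma)$ acts irreducibly on $\mathfrak a$, and its traces are bounded by Fact \ref{facts}(ii).

The algebra spanned by $\Ad(\Gamma)|_{\mathfrak a}$ is simple, so the trace form on it is nondegenerate. Pairing with a basis chosen from the group shows that $\Ad(\Gamma)|_{\mathfrak a}$ is bounded. Then $\exp(v)$ is a nontrivial bounded element for every small nonzero $v\in\mathfrak a$, which is a contradiction.

(iii) implies (i) by Theorem \ref{freeflow}.
\end{proof}

\begin{Prop}\label{kernel}
Let $H$ be a closed normal subgroup of a locally compact group $G$. Suppose $H$ acts trivially on $\Pi(G)$ and $\Gamma=G/H$ is admissible. Suppose also that either $H$ is central or $G$ is a connected Lie group. Then $\Sigma(G)\cong b_GH\times bF_\infty$.
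\end{Prop}

\begin{proof}
Write $\Sigma=\Sigma(G)$, and let $\beta:H\to D=b_GH$ be the canonical map. Since $H$ acts trivially on $X_G/\Sigma$, the equation $hx=x\rho_x(h)$ defines a homomorphism $\rho_x:H\to\Sigma$ for each $x\in X_G$. The value $\rho_x(h)$ is jointly continuous in $x$ and $h$, and
$$\rho_{x\sigma}(h)=\sigma^{-1}\rho_x(h)\sigma,\qquad\rho_{gx}(h)=\rho_x(g^{-1}hg).$$

\noindent
\emph{Claim 1.} All the $\rho_x$ are conjugate under $\Sigma$.

\noindent
\emph{Proof of claim.} If $H$ is central, then $\rho_x$ is constant on $G$-orbits, hence constant. So let $G$ be a connected Lie group. As $X_G/\Sigma$ is proximal, for any $x,x'$ there is $\sigma\in\Sigma$ such that $x$ and $x'\sigma$ are proximal. So it is enough to show that $\rho_x=\rho_{x'}$ when $x$ and $x'$ are proximal. This can be checked after composing with an arbitrary homomorphism from $\Sigma$ to a unitary group $U(n)$, and we keep the same notation for the compositions.

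The differential $d\rho_x$ depends continuously on $x$, and $d\rho_{gx}=d\rho_x\circ\Ad(g)^{-1}$. So the differentials form a compact invariant set for a linear action of $G$, which is distal by Remark \ref{span}. Hence $d\rho_x=d\rho_{x'}$, and $\rho_x,\rho_{x'}$ agree on the identity component $H^0$.

The discrete normal subgroup $H/H^0$ of the connected group $G/H^0$ is central. So $g^{-1}hg\in hH^0$ for all $g\in G$ and $h\in H$. It follows that
$$\rho_{gx}(h)\rho_{gx'}(h)^{-1}=\rho_x(h)\rho_{x'}(h)^{-1}.$$
Letting $gx$ and $gx'$ converge to a common point gives $\rho_x(h)=\rho_{x'}(h)$, as claimed.

\medskip\noindent
\emph{Claim 2.} There are $x_1\in X_G$ and a homomorphism $\varphi:\Sigma\to D$ with $\varphi\rho_{x_1}=\beta$.

\noindent
\emph{Proof of claim.} The group $G$ acts on $D$ by inner automorphisms. This is trivial when $H$ is central, and is Fact \ref{facts}(i) when $G$ is connected. So for each $w\in G$ there is $\kappa\in D$ with $\beta(w^{-1}hw)=\kappa\beta(h)\kappa^{-1}$ for all $h\in H$.

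Take $K=D$, $\rho=\beta$, $X$ a point and $\Lambda=\{1\}$. Lifting the witnesses of Proposition \ref{witness} to $G$ and labelling them with such $\kappa$, we obtain markings of every type. Proposition \ref{pasting} gives a compactification flow $(J_0,K_0)$ with $K_0\subseteq D$, and a point $z_0$ with $hz_0=z_0\beta(h)$. Take a $G$-map $f:X_G\to J_0$, a point $x_1\in f^{-1}(z_0)$, and $\varphi=f_*$. This proves the claim.

\medskip
Let $\rho=\rho_{x_1}$, and let $C$ be the closure of $\rho(H)$. We have $\rho_x(H)\subseteq C$ for all $x\in Gx_1$, hence for all $x\in X_G$. Taking $x=x_1\sigma$ shows that $C$ is normal in $\Sigma$.

By Claim 1, for each $g\in G$ there is $\sigma_g\in\Sigma$ with $\rho(ghg^{-1})=\sigma_g\rho(h)\sigma_g^{-1}$ for all $h\in H$. This element is unique modulo the centralizer $C'$ of $C$. The resulting homomorphism $G\to\Sigma/C'$ has closed graph and compact target, so it is continuous. Thus the conjugation action of $G$ on $H$ extends continuously to $C$. By the definition of $D$ there is a surjection $\psi:D\to C$ with $\psi\beta=\rho$.

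Now $\varphi\psi\beta=\beta$, so $\varphi$ restricts to an isomorphism $C\to D$. Both $C$ and $\ker\varphi$ are normal, and therefore
$$\Sigma=C\times\ker\varphi\cong D\times\Sigma/C.$$

Finally, $H$ acts trivially on $X_G/C$, so $(X_G/C,\Sigma/C)$ is a compactification flow of $\Gamma$. If $f'$ is a $G$-map from $X_G$ to any compactification flow of $\Gamma$, then $f'_*\rho$ is trivial, so $f'$ factors through $X_G/C$. Hence $\Sigma/C\cong\Sigma(\Gamma)$, which is $bF_\infty$ by Corollary \ref{admissible}.
\end{proof}

\begin{Theorem}\label{lie}
Let $G$ be a connected Lie group. There is a smallest closed normal subgroup $H$ such that $G/H$ has no nontrivial bounded element. If $H=G$, then $\Sigma(G)\cong bG$. Otherwise $\Sigma(G)\cong b_GH\times bF_\infty$.
\end{Theorem}

\begin{proof}
Let $H$ be the kernel of the action of $G$ on $\Pi(G)$. By Lemma \ref{lieadm}, $G/H$ is trivial or admissible. If $N\ne G$ is a closed normal subgroup and $G/N$ has no nontrivial bounded element, then by the same lemma $G/N$ acts faithfully on a factor of $\Pi(G)$. So $H\subseteq N$, and $H$ is as described.

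If $H=G$, then $\Pi(G)$ is a point. The compactification flows are then just the compactifications of $G$, so $\Sigma(G)\cong bG$. Otherwise Proposition \ref{kernel} applies.
\end{proof}

\begin{Theorem}\label{reductive}
Let $\mathbf G$ be a connected reductive group over a local field $k$. Suppose that $\mathbf G$ is not a torus and that all its almost $k$-simple factors are isotropic. Let $G=\mathbf G(k)$, and let $Z$ be the group of $k$-points of the centre. Then $\Sigma(G)\cong bZ\times bF_\infty$.
\end{Theorem}

\begin{proof}
By Proposition \ref{kernel} it is enough to show that $\Gamma=G/Z$ is admissible. We use the following standard facts (see \cite{BT} and Chapter I of \cite{Margulis}). The group $G$ is compactly generated and $\Gamma$ is not amenable. The $k$-points $u$ of the unipotent radicals of the parabolic $k$-subgroups generate a subgroup whose image in the adjoint group $\mathbf G^{\rm ad}$ is Zariski dense. For each such $u$ there is $a\in G$ with $a^mua^{-m}\to1$.

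As $\Gamma$ is not amenable, it has exponential growth. It maps injectively into $\mathbf G^{\rm ad}(k)\subseteq GL(n,k)$, so it is linear.

Let $c\in\Gamma$ be bounded. By Remark \ref{span}, $G$ acts by uniformly bounded operators on the span of the conjugacy class of $c$ in the matrix algebra. For $u$ and $a$ as above, the operator norm of $u-1$ on this span is at most a constant times that of $a^mua^{-m}-1$, which tends to $0$. So every such $u$ commutes with $c$. By Zariski density $c$ is central in $\mathbf G^{\rm ad}$, and so $c=1$.
\end{proof}

\begin{Cor}
$\Sigma(SL(2,\R))\cong\Sigma(SL(2,\Q))\cong\Z/2\Z\times bF_\infty$. For the universal cover of $SL(2,\R)$ the generalized Bohr compactification is $b\Z\times bF_\infty$. For the connected $ax+b$ group it is $bF_\infty$.
\end{Cor}

\begin{proof}
The first statement is a case of Theorem \ref{reductive}. The others follow from Theorem \ref{lie}, where $H$ is respectively the infinite cyclic centre and the trivial group.
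\end{proof}

For comparison, the minimal group extensions of the real projective line account only for the abelian quotient $\Z/2\Z\times b\R$ of $\Sigma(SL(2,\R))$.

\begin{Question}
(i) What is $\Sigma(G)$ for an arbitrary linear algebraic group $G$ over $\Q$?

(ii) Are the Ellis groups of the universal minimal flows of $SL(2,\R)$ and $SL(2,\Q)$ isomorphic?
\end{Question}

\noindent
\emph{Explanation.} (i) In Proposition \ref{kernel} we needed $G$ to act on $b_GH$ by inner automorphisms. This can fail for totally disconnected groups, and we expect a semidirect product in place of the direct one.

(ii) We have shown that the largest Hausdorff quotients of the two Ellis groups are isomorphic. Our arguments do not describe the kernels of these quotient maps.

\end{document}
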